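\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{strategy}[thm]{Strategy}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\SSpec{\mathbb{S}\mathrm{pec}\,}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Exal{\operatorname{Exal}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Picf{\mathcal{P}ic}
\newcommand\SPicf{\mathbb{S}\mathcal{P}ic}
\newcommand\bos{\mathrm{bos}}
\newcommand\Oc{\mathcal O}
\newcommand\Ic{\mathcal I}
\newcommand\Jc{\mathcal J}
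\newcommand\Lcl{\mathcal L}
\newcommand\Cc{\mathcal C}
\newcommand\Ac{\mathcal A}
\newcommand\Xcal{\mathscr X}
\newcommand\Sc{\mathscr S}
\newcommand\Psc{\mathscr P}
\newcommand\nf{\mathfrak n}
\newcommand\Z{\mathbb Z}
\newcommand\Fs{\mathbb F}
\newcommand\Es{\mathbb E}

\begin{document}
\title[On the existence of Picard superschemes]{ON THE EXISTENCE OF PICARD SUPERSCHEMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Picard functor of a proper flat morphism of locally noetherian superschemes to be a superscheme. We deduce an existence theorem in which superprojectivity plays no role: when the bosonic reduction is projective with geometrically integral fibres, the Picard superscheme exists exactly when the direct image of the structure sheaf commutes with base change. This holds provided each generic fibre has characteristic zero, or is smooth, or has characteristic $p$ and satisfies $\Jc^{2p}=0$, where $\Jc$ is the ideal generated by the odd functions. The exponent $2p$ is optimal. For every prime $p$ we construct a flat superprojective family with $\Jc^{2p+1}=0$, with geometrically integral fibres and cohomologically flat in dimension $0$, whose Picard functor is not a superscheme. Thus the existence theorem of Bruzzo, Hern\'andez Ruip\'erez and Polishchuk extends well beyond the superprojective case, but requires an additional hypothesis in positive characteristic.
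\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The existence of moduli spaces of line bundles is one of the oldest problems in the theory of schemes. Grothendieck constructed the Picard scheme of a flat projective morphism with geometrically integral fibres. Mumford allowed certain reducible fibres, Murre and Oort treated proper schemes over a field, and Artin showed that for a proper, flat and cohomologically flat morphism one always obtains an algebraic space (see \cite[Ch.~8]{BLR}).

The corresponding problem in supergeometry was taken up by Bruzzo, Hern\'andez Ruip\'erez and Polishchuk. Their existence theorem \cite[Thm.~5.4]{BHP} asserts that the Picard functor of $f\colon\Xcal\to\Sc$ is a superscheme if $f$ is flat and locally superprojective, has geometrically integral fibres, and satisfies $f_\ast\Oc_\Xcal=\Oc_\Sc$ universally. They also obtained a criterion over an even affine base on which a suitable factorial is invertible \cite[Prop.~5.36]{BHP}. Superprojectivity excludes even most supergrassmannians \cite{PS}. The reason given in \cite[Rem.~5.9]{BHP} for imposing it is that otherwise the bosonic quotient of $\Xcal$ need not be projective, so that its Picard functor might be only an algebraic space. The later work on Artin's criteria \cite{Ott} and on superstacks \cite{BH} does not, as far as we know, address this point.

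\smallskip
\paragraph{\bf Goal of the paper.} We determine when the Picard functor of a proper flat morphism $f$ is a superscheme. There are three results.

The first (Theorem \ref{thm:general}) needs no further hypothesis on $f$, on the base or on the characteristic. The Picard superscheme exists if and only if $f_\ast\Oc_\Xcal$ commutes with base change and, over the reduced base, the bosonic quotient has a Picard scheme.

The second (Theorem \ref{thm:tame} and Corollary \ref{cor:projective}) replaces the bosonic quotient by the bosonic reduction, and so removes the difficulty mentioned above. If the bosonic reduction is locally projective with geometrically integral fibres, then the base change condition alone is necessary and sufficient. The fibres of $f$ need not be integral and may carry nonconstant functions. We do assume that the generic fibres are \emph{tame}. This is automatic when they have characteristic zero, so that there is no restriction over $\mathbb Q$ or over a base flat over $\Z$. It is also automatic when they are smooth, and it holds in characteristic $p$ when all products of $2p$ odd functions vanish.

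One would like to drop tameness altogether, and the third result (Theorem \ref{thm:example}) shows that this is impossible. For each $p$ there is a counterexample in which all products of $2p+1$ odd functions vanish. It satisfies every hypothesis of \cite[Thm.~5.4]{BHP}, so that statement does not hold in positive characteristic without a further assumption. We locate the problem in Remark \ref{rem:abel}. Our arguments do not use the Abel morphism, and give an independent proof of \cite[Thm.~5.4]{BHP} for tame morphisms. These include the smooth supercurves to which it is applied in \cite[Sec.~6]{BHP}.

Several of our tools are classical. The comparison between the Picard schemes of a scheme and of a nilpotent thickening goes back to Oort \cite{Oort} over a field, and to Raynaud \cite{SGA6} over a dense open subset of the base. Our infinitesimal construction follows the pattern of Schlessinger \cite{Schl} and Artin \cite{Artin}, and uses Auslander's coherent functors \cite{Aus} in the manner of Hall \cite{Hall}. The exponential of even nilpotents is a standard device in characteristic zero \cite{CN}; in general we replace it with the divided powers known for exterior algebras \cite{Revoy}. The counterexample combines the Godeaux-Serre construction \cite{Serre}, the non-separatedness produced by multiple fibres \cite{Ray}, and the Galois twist of Mumford's example \cite[8.2]{BLR}.

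\smallskip
\paragraph{\bf Structure of the paper.} Section \ref{s:basic} fixes the notation and describes the behaviour of the super Picard functor under square-zero extensions. Section \ref{s:tame} introduces tame superrings. The existence theorems are stated and proved in Section \ref{s:picard}, and Section \ref{s:example} contains the counterexample. Two auxiliary facts are recalled in the Appendix. We refer to \cite{BHP} for the foundations of algebraic supergeometry, with the numbering of its latest arXiv version.

\section{Basic facts on the super Picard functor}\label{s:basic}

\subsection{Conventions}
Superrings $B=B_+\oplus B_-$ are supercommutative, and their odd elements have square zero. Modules are graded and homomorphisms are even. We write $J_B$, or $J$, for the ideal generated by $B_-$. Its even part $J_+$ consists of the finite sums $\sum a_ib_i$ with $a_i,b_i$ odd. Superschemes are locally noetherian, and \emph{representable} means representable by a superscheme locally of finite type over the base. In the proofs, however, we shall evaluate functors on arbitrary superalgebras. The bosonic reduction of $\Xcal$ is $\Xcal_\bos$, with structure sheaf $\Oc_\Xcal/\Jc$, and its bosonic quotient is $\Xcal/\Gamma$, with structure sheaf $\Oc_{\Xcal,+}$.

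Throughout, $f\colon\Xcal\to\Sc$ is a \emph{proper and flat} morphism of superschemes. We set
\begin{equation}\label{eq:notation}
S_0=(\Sc_\bos)_{\mathrm{red}}\,,\qquad \Xcal_0=\Xcal\times_\Sc S_0\,,\qquad Y=\Xcal_0/\Gamma\,,\qquad X_0=(\Xcal_0)_\bos\,.
\end{equation}
Then $Y$ is an ordinary scheme, proper and flat over $S_0$, and $X_0\subset Y$ is the closed subscheme defined by the nilpotent ideal $\Jc_+$. The formation of $Y$ and $X_0$ commutes with base change to ordinary $S_0$-schemes. The fibres of $X_0\to S_0$ are the schemes $(\Xcal_s)_\bos$, which we call the \emph{bosonic fibres} of $f$.

\subsection{Cohomology and base change}
The following is a variant of \cite[Lemma 3.3]{BHP}.

\begin{lemma}\label{lem:complex}
Let $K^\bullet$ be a bounded complex of finitely generated projective modules over a noetherian superring $A$, placed in degrees $\ge0$, and put $H^i(M)=H^i(K^\bullet\otimes_AM)$. The following conditions are equivalent:
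\begin{enumerate}
\item $H^0(A)\otimes_AM\to H^0(M)$ is bijective for every $M$;
\item $H^0$ is right exact;
\item $H^1$ preserves injections of finitely generated modules;
\item $W=\coker(K^0\to K^1)$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by the long exact sequence. Assume (3), and let $M'\subset M$ be finitely generated. An element of the kernel of $W\otimes M'\to W\otimes M$ maps to zero in $K^2\otimes M'$, since $K^2$ is flat. So it lies in the kernel of $H^1(M')\to H^1(M)$, and vanishes. Thus $W$ is flat, hence projective. Finally, under (4) the kernel and the image of $K^0\to K^1$ are direct summands, which gives (1).
\end{proof}

If $\Sc=\SSpec A$, the Grothendieck-Mumford complex \cite[Prop.~3.2]{BHP} is a complex as above with $H^i(M)=H^i(\Xcal,\Oc_\Xcal\otimes_AM)$ for all $A$-modules $M$. We write
$$
T^i(M)=H^i(\Xcal,\Oc_\Xcal\otimes_AM)_+\,.
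$$

\begin{defin}
The morphism $f$ satisfies {\rm(BC)} if the formation of $f_\ast\Oc_\Xcal$ commutes with every base change, that is, if the conditions of Lemma \ref{lem:complex} hold over every affine open subset of $\Sc$.
\end{defin}

This is weaker than cohomological flatness in dimension $0$ as defined in \cite[Def.~3.15]{BHP}, which in addition asks that $f_\ast\Oc_\Xcal=\Oc_\Sc$.

\subsection{Square-zero extensions}
Let $\Pic(\Xcal)=H^1(\Xcal,\Oc_{\Xcal,+}^\ast)$ be the group of even line bundles. The \emph{super Picard functor} $\SPicf_{\Xcal/\Sc}$ is the \'etale sheaf associated with $\mathscr T\mapsto\Pic(\Xcal_{\mathscr T})$. For ordinary schemes we write $\Picf$; for proper morphisms this agrees with the fppf Picard sheaf \cite[8.1]{BLR}. The restriction of $\SPicf_{\Xcal/\Sc}$ to ordinary $S_0$-schemes is $\Picf_{Y/S_0}$, because only even functions enter the definition.

Suppose $\Sc=\SSpec A$. For an arbitrary $A$-superalgebra $B$, let $F(B)$ be the group of global sections of the \'etale sheaf on $\Spec B_+$ associated with
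$$
C\mapsto \Pic(\Xcal_{B\otimes_{B_+}C})\,.
$$
For noetherian $B$ this is $\SPicf_{\Xcal/\Sc}(\SSpec B)$, since $\SSpec B$ and $\Spec B_+$ have the same \'etale site \cite[Prop.~A.26]{BHP}. An \emph{extension} of $B$ by a $B$-module $M$ is a surjection $B'\to B$ of $A$-superalgebras whose kernel has square zero and is identified with $M$.

\begin{lemma}\label{lem:sequence}
Let $B'$ be an extension of $B$ by $M$. If $f$ satisfies {\rm(BC)}, or if the extension splits, there is an exact sequence, functorial in the extension,
$$
0\to T^1(M)\to F(B')\to F(B)\xrightarrow{\ o\ } T^2(M)\,.
$$
\end{lemma}
\begin{proof}
By flatness one has an exact sequence of sheaves
$$
0\to(\Oc_\Xcal\otimes_AM)_+\to\Oc^\ast_{\Xcal_{B'},+}\to\Oc^\ast_{\Xcal_B,+}\to1\,.
$$
Under either hypothesis the global functions on $\Xcal_B$ lift to $\Xcal_{B'}$, and hence so do the global units. Therefore $0\to T^1(M)\to\Pic(\Xcal_{B'})\to\Pic(\Xcal_B)\to T^2(M)$ is exact. The same holds after tensoring with an \'etale $B'_+$-algebra $C$, and $T^i(M\otimes_{B'_+}C)=T^i(M)\otimes_{B'_+}C$. We sheafify on the common \'etale site of $\Spec B'_+$ and $\Spec B_+$. The outer terms are quasi-coherent, so their higher cohomology vanishes, and the sequence of global sections is exact.
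\end{proof}

\begin{corol}\label{cor:fibre}
Assume {\rm(BC)}. For every extension $B'\to B$ and every homomorphism $D\to B$, the map $F(B'\times_BD)\to F(B')\times_{F(B)}F(D)$ is bijective.
\end{corol}
\begin{proof}
The extensions $B'\times_BD\to D$ and $B'\to B$ have the same kernel $M$. So an element of $F(D)$ lifts if and only if its image in $F(B)$ does, and in that case both sets of liftings are torsors under $T^1(M)$.
\end{proof}

\section{Tame superrings}\label{s:tame}

\subsection{Definition and examples}
Denote by $e_n$ the elementary symmetric polynomials. A product of two odd elements is central and has square zero. For such products $x_1,\dots,x_r$ one therefore has
\begin{equation}\label{eq:power}
(x_1+\dots+x_r)^n=n!\,e_n(x_1,\dots,x_r)\,.
\end{equation}
We single out the superrings in which $e_n(x_1,\dots,x_r)$ depends only on the sum of the $x_i$.

\begin{defin}\label{def:tame}
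A superring $B$ is tame if, for all odd elements $a_i,b_i$,
$$
\sum_i a_ib_i=0\quad\Longrightarrow\quad \prod_i(1+t\,a_ib_i)=1\ \text{ in } B[t]\,.
$$
A superscheme is tame if its local superrings are. The morphism $f$ is tame if its fibres over the generic points of $\Sc$ are tame.
\end{defin}

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item Subrings, products and localizations of tame superrings are tame.
\item $B$ is tame if it has no $\Z$-torsion, or if $J^{2n}=0$ and $(n-1)!$ is invertible for some $n$.
\item Let $B$ be a tame superalgebra over an ordinary ring $R$, with $B/J$ flat over $R$. Then $B\otimes_RR'$ is tame for every ordinary $R$-algebra $R'$.
\item The exterior algebra of a finite free module over any ordinary ring is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only localizations need an argument. If $s\sum a_ib_i=0$ with $s$ even, tameness applied to the elements $sa_i$, $b_i$ gives $s^ne_n(a_1b_1,a_2b_2,\dots)=0$ for all $n\geq1$.

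(2) This follows from Equation \eqref{eq:power}, since $e_j(a_1b_1,a_2b_2,\dots)\in J^{2j}$.

(3) Put $B'=B\otimes_RR'$. By tameness the map
$$
J_+\times R'\to B'_+[t]^\ast\,,\qquad \Bigl(\sum a_ib_i,\,r\Bigr)\mapsto\prod(1+t\,r\,a_ib_i)
$$
is well defined. It is $R$-balanced and is a homomorphism in each variable, so it induces a homomorphism $\varepsilon$ on $J_+\otimes_RR'$. As $B_+/J_+=B/J$ is flat, $J_+\otimes_RR'=J_{B',+}$. For odd $a,b\in B'$, the expression $1+t\,ab$ is a homomorphism in $a$ and in $b$, because $a^2=b^2=0$. It agrees with $\varepsilon(ab)$ on pure tensors, hence always. So $\sum a_ib_i=0$ in $B'$ implies $\prod(1+t\,a_ib_i)=\varepsilon(0)=1$.

(4) Apply (2) to the exterior algebra over $\Z$, and then (3).
\end{proof}

By (1), all superrings of sections of a tame superscheme are tame, and $\SSpec B$ is tame if $B$ is.

\begin{prop}\label{prop:tame}
The morphism $f$ is tame if, for each generic point $\eta$ of $\Sc$, one of the following conditions holds:
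\begin{enumerate}
\item $\kappa(\eta)$ has characteristic zero;
\item $\kappa(\eta)$ has characteristic $p$ and $\Jc^{2p}=0$ on $\Xcal_\eta$ (for instance, $\Xcal_\eta$ has odd dimension less than $2p$);
\item $\Xcal_\eta$ is smooth or, more generally, locally split on an open subset $j\colon U\hookrightarrow\Xcal_\eta$ such that $\Oc_{\Xcal_\eta}\to j_\ast\Oc_U$ is injective.
\end{enumerate}
If $f$ is tame, the whole superscheme $\Xcal_0$ is tame.
\end{prop}
\begin{proof}
The first part follows from Lemma \ref{lem:tame}, as smooth superschemes over a field are locally split \cite[Prop.~A.17]{BHP}. For the second, let $\SSpec B\subset\Xcal_0$ be an affine open subset over $\Spec R\subset S_0$. Since $R$ is reduced and $B$ is flat, $B$ embeds into the product of the tame superrings $B\otimes_R\kappa(\eta)$.
\end{proof}

\subsection{The exponential}

\begin{lemma}\label{lem:exp}
If $B$ is tame and $J$ is nilpotent, the formula
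$$
\exp\Bigl(\sum a_ib_i\Bigr)=\prod(1+a_ib_i)
$$
defines an isomorphism of groups $\exp\colon J_+\to1+J_+$, functorial in $B$.
\end{lemma}
\begin{proof}
Setting $t=1$ in Definition \ref{def:tame} shows that $\exp$ is a well-defined homomorphism. An element $x\in (J_+)^n$ is a sum of products of $2n$ odd elements, so $\exp(x)\equiv1+x$ modulo $(J_+)^{n+1}$. Thus $\exp$ is bijective on the successive quotients of the finite filtrations $(J_+)^n$ and $1+(J_+)^n$.
\end{proof}

\section{The Picard superscheme}\label{s:picard}

\subsection{Statement of the existence theorems}
We keep the notation of Equation \eqref{eq:notation}.

\begin{thm}[General criterion]\label{thm:general}
Let $f\colon\Xcal\to\Sc$ be a proper flat morphism of locally noetherian superschemes. The functor $\SPicf_{\Xcal/\Sc}$ is representable by a superscheme $\Psc$ if and only if
\begin{enumerate}
\item $f$ satisfies {\rm(BC)}, and
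\item $\Picf_{Y/S_0}$ is representable by a scheme.
\end{enumerate}
In that case $(\Psc\times_\Sc S_0)_\bos$ represents $\Picf_{Y/S_0}$.
\end{thm}

\begin{thm}[Existence, tame case]\label{thm:tame}
Let $f\colon\Xcal\to\Sc$ be proper, flat and tame, with geometrically reduced bosonic fibres. Assume that $\Picf_{X_0/S_0}$ is representable by a scheme $P$. Then $\SPicf_{\Xcal/\Sc}$ is representable by a superscheme $\Psc$ if and only if $f$ satisfies {\rm(BC)}. In that case the restriction morphism
$$
(\Psc\times_\Sc S_0)_\bos\to P
$$
is affine and of finite type. In particular, $\Psc$ is separated over $\Sc$ if $P$ is separated over $S_0$.
\end{thm}

\begin{corol}\label{cor:projective}
Let $f\colon\Xcal\to\Sc$ be proper and flat, with geometrically integral bosonic fibres, and assume that $X_0\to S_0$ is locally projective. Suppose that each generic fibre of $f$ has characteristic zero, or is smooth, or has characteristic $p$ and satisfies $\Jc^{2p}=0$. Then the Picard superscheme of $f$ exists if and only if $f_\ast\Oc_\Xcal$ commutes with base change. When it exists, it is separated and locally of finite type over $\Sc$.
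\end{corol}
\begin{proof}
The morphism $f$ is tame by Proposition \ref{prop:tame}, and $X_0\to S_0$ is flat by Lemma \ref{lem:flat}. By Grothendieck's theorem \cite[8.2, Thm.~1]{BLR}, a flat projective morphism with geometrically integral fibres has a separated Picard scheme. So Theorem \ref{thm:tame} applies.
\end{proof}

Using Mumford's theorem \cite[8.2, Thm.~2]{BLR} instead, one obtains the same statement, except for separatedness, when the bosonic fibres are geometrically reduced and their irreducible components are geometrically irreducible.

Over a field (BC) is automatic, and every proper scheme has a Picard scheme \cite[8.2, Thm.~3]{BLR}. So Theorem \ref{thm:general} also removes the restriction on the characteristic from the existence statement in \cite[Cor.~5.41]{BHP}.

\begin{corol}
Every proper superscheme over a field has a Picard superscheme.\qed
\end{corol}

\begin{strategy}
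The two theorems will be proved in the next three Subsections.
\begin{enumerate}
\item The necessity of (BC) is read off from the tangent space at the identity.
\item Starting from an affine open subset of the Picard scheme of $Y$, we adjoin the odd directions and the nilpotents of the base by a sequence of universal extensions, and show that the sequence is stationary. This proves Theorem \ref{thm:general}.
\item In the tame case, the exponential turns the problem of extending a line bundle from $X_0$ to $Y$ into a system of linear equations. Its solutions form an affine scheme, and this gives Theorem \ref{thm:tame}.
\end{enumerate}
\end{strategy}

All statements are local on the base, so that we assume $\Sc=\SSpec A$ with $A$ noetherian.

\subsection{Necessity of the conditions}
Suppose that $\Psc$ represents $\SPicf_{\Xcal/\Sc}$. Then $(\Psc\times_\Sc S_0)_\bos$ represents $\Picf_{Y/S_0}$ on schemes locally of finite type over $S_0$. It does so on all $S_0$-schemes, since both functors commute with filtered colimits of rings.

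Let $M'\subset M$ be finitely generated $A$-modules. The morphism $\SSpec(A\oplus M)\to\SSpec(A\oplus M')$ is a homeomorphism and is injective on structure sheaves. Hence $\Psc(A\oplus M')\to\Psc(A\oplus M)$ is injective. By the split case of Lemma \ref{lem:sequence}, so is $T^1(M')\to T^1(M)$. Applying this also to $\Pi M'\subset\Pi M$ we obtain condition (3) of Lemma \ref{lem:complex}, that is, (BC).

\subsection{Construction of the Picard superscheme}
Assume (BC), and let $P_1$ be a scheme representing $\Picf_{Y/S_0}$. Let $\nf$ be the nilradical of $A$. For an $A$-superalgebra $B$, denote by $\nf_B$ the ideal generated by $\nf$ and $B_-$. A homomorphism $B\to B'$ maps $\nf_B$ into $\nf_{B'}$, and onto it if it is surjective. Let $\Cc_n$ be the category of all $A$-superalgebras with $\nf_B^n=0$. Every noetherian $A$-superalgebra lies in some $\Cc_n$. The objects of $\Cc_1$ are the ordinary $A/\nf$-algebras, and on them $F$ is represented by $P_1$.

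Fix an affine open subset $U=\Spec B_1$ of $P_1$. Let $F_U(B)\subset F(B)$ consist of the elements for which the associated morphism $\Spec(B/\nf_B)\to P_1$ factors through $U$.

\begin{prop}\label{prop:step}
For every $n\ge1$ the restriction of $F_U$ to $\Cc_n$ is represented by a pair $(B_n,\xi_n)$, where $B_n$ is a finitely generated $A$-superalgebra in $\Cc_n$ and $\xi_n\in F_U(B_n)$. Moreover, $B_{n+1}/\nf_{B_{n+1}}^n=B_n$, and $\xi_{n+1}$ lifts $\xi_n$.
\end{prop}
\begin{proof}
The case $n=1$ is the hypothesis. Suppose that $(B_n,\xi_n)$ has been constructed. We let $M$ run over all graded modules over $B_1=B_n/\nf_{B_n}$. A \emph{lifting by $M$} is a pair $(B',\xi')$, where $B'$ is an extension of $B_n$ by $M$ and $\xi'\in F(B')$ maps to $\xi_n$. Let $E(M)$ be the set of isomorphism classes of liftings by $M$. Push-out of extensions makes $E$ a functor. We shall show that it is representable, and take for $B_{n+1}$ the universal lifting.

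\smallskip\noindent\emph{Step 1: liftings have no nontrivial automorphisms.}
Let $\iota\colon B_n\to B_n\oplus M$ be the inclusion. An even $A$-derivation $d\colon B_n\to M$ defines
$$
\delta(d)=(\iota+d)_\ast\xi_n-\iota_\ast\xi_n\in T^1(M)\,.
$$
We claim that $\delta(d)=0$ implies $d=0$. If $n\geq2$, then $B_n\oplus M\in\Cc_n$, and this follows from the universal property of $\xi_n$. If $n=1$, then $d$ takes values in $M_+$; we project $M$ onto $M_+$ and use that $B_1\oplus M_+\in\Cc_1$.

An automorphism of an extension $B'$ has the form $b\mapsto b+d(\bar b)$, where $\bar b$ is the image of $b$ in $B_n$. It is the composition
$$
B'\xrightarrow{(\Id,\,d)}B'\oplus M=B'\times_{B_n}(B_n\oplus M)\xrightarrow{\ \text{sum}\ }B'\,.
$$
By Corollary \ref{cor:fibre} and the functoriality in Lemma \ref{lem:sequence}, it sends $\xi'$ to $\xi'+\delta(d)$. So it fixes $\xi'$ only if $d=0$.

\smallskip\noindent\emph{Step 2: $E$ is coherent} (see Subsection \ref{ss:coherent}).
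An extension by $M\oplus M'$ is the fibre product of an extension by $M$ and one by $M'$. By Corollary \ref{cor:fibre}, $E$ preserves finite products, so it is an additive functor with values in abelian groups. Its zero is the class of $(B_n\oplus M,\iota_\ast\xi_n)$. Denoting by $\Exal_A(B_n,M)$ the group of classes of extensions, Lemma \ref{lem:sequence} gives an exact sequence
\begin{equation}\label{eq:exal}
\Der_A(B_n,M)\xrightarrow{\delta}T^1(M)\to E(M)\to\Exal_A(B_n,M)\to T^2(M)\,.
\end{equation}
The second map sends $v$ to $(B_n\oplus M,\iota_\ast\xi_n+v)$, the third forgets $\xi'$, and the last is the obstruction $o(\xi_n)$. All maps are additive, being natural transformations of additive functors.

Write $B_n=D/\mathfrak a$, where $D$ is a polynomial superalgebra over $A$ in finitely many variables. Then $\Der_A(B_n,M)$ and $\Exal_A(B_n,M)$ are the kernel and the cokernel of
$$
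\Der_A(D,M)\to\Hom_{B_1}(\mathfrak a\otimes_DB_1,M)\,,
$$
so they are coherent functors of $M$. The $T^i$ are coherent too, as they are the cohomology of the complex $\Hom_{B_1}((K^\bullet\otimes_AB_1)^\vee,M)$. By Equation \eqref{eq:exal}, $E$ is coherent.

\smallskip\noindent\emph{Step 3: $E$ is left exact.}
Let $0\to M'\to M\to M''\to0$ be exact, and let $(B',\xi')\in E(M)$ have zero image in $E(M'')$. Then there is a section $s\colon B_n\to B'/M'$ such that $s_\ast\xi_n$ is the image of $\xi'$, and $s$ is unique by Step 1. The superalgebra $B^\flat=B'\times_{B'/M',s}B_n$ is an extension of $B_n$ by $M'$. By Corollary \ref{cor:fibre}, exactly one $\xi^\flat\in F(B^\flat)$ maps to $\xi'$ and to $\xi_n$. The push-out of $(B^\flat,\xi^\flat)$ to $M$ is $(B',\xi')$. Conversely, if $(B',\xi')$ is the push-out of a lifting by $M'$, then $s$ is the canonical section and the construction returns that lifting. Hence $E(M')\to\ker(E(M)\to E(M''))$ is bijective.

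\smallskip
By Lemma \ref{lem:coherent}, $E\simeq\Hom_{B_1}(N,-)$ for a finitely generated module $N$. Let $(B_{n+1},\xi_{n+1})$ be the lifting by $N$ that corresponds to $\Id_N$. The superalgebra $B_{n+1}$ is finitely generated.

\smallskip\noindent\emph{Step 4: $N=\nf_{B_{n+1}}^n$.}
Put $N'=\nf_{B_{n+1}}^n$. It is contained in $N$ because $B_n\in\Cc_n$. Since $B_{n+1}/N'\in\Cc_n$, the image of $\xi_{n+1}$ is $s_\ast\xi_n$ for a homomorphism $s\colon B_n\to B_{n+1}/N'$, and $s$ is a section by the universal property of $\xi_n$. So the universal lifting has zero image in $E(N/N')$. This means that the projection $N\to N/N'$ is zero, as claimed. As $N$ is annihilated by $\nf_{B_{n+1}}$, we also get $B_{n+1}\in\Cc_{n+1}$.

\smallskip\noindent\emph{Step 5: the universal property.}
Let $B\in\Cc_{n+1}$ and $\xi\in F_U(B)$, and put $M=\nf_B^n$. The image of $\xi$ in $F_U(B/M)$ is classified by a homomorphism $\phi\colon B_n\to B/M$, which makes $M$ a $B_1$-module. By Corollary \ref{cor:fibre}, $B''=B\times_{B/M}B_n$ and $\xi''=(\xi,\xi_n)$ form a lifting by $M$.

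By Step 4, a homomorphism $\psi\colon B_{n+1}\to B$ with $\psi_\ast\xi_{n+1}=\xi$ maps $N$ into $M$, and so it induces $\phi$. Hence such homomorphisms correspond to the homomorphisms $B_{n+1}\to B''$ over $B_n$ that carry $\xi_{n+1}$ to $\xi''$. The latter consist of a linear map $u\colon N\to M$ together with an isomorphism of liftings $u_\ast(B_{n+1},\xi_{n+1})\simeq(B'',\xi'')$. There is exactly one $u$ for which an isomorphism exists, because $N$ represents $E$, and the isomorphism is unique by Step 1.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:general}]
Choose finitely many homogeneous generators of $B_2$, of which $r$ are odd, and choose $e\geq2$ with $\nf^e=0$. For $n\ge2$ let $D\subset B_n$ be the subalgebra generated by homogeneous lifts of these generators. Since $B_n/\nf_{B_n}^2=B_2$, we have $B_n=D+\nf_{B_n}^2$ and $\nf_{B_n}=\nf_D+\nf_{B_n}^2$. It follows that $\nf_{B_n}^j\subset D+\nf_{B_n}^{j+1}$ for all $j$, so that $D=B_n$. Thus $\nf_{B_n}$ is generated by $\nf$ and by $r$ odd elements, and $\nf_{B_n}^{e+r}=0$ for every $n$.

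By Proposition \ref{prop:step}, $B_{n+1}=B_n$ for $n\ge e+r$. Therefore $B_{e+r}$ represents $F_U$ on every $\Cc_n$, and in particular on all noetherian $A$-superalgebras. Finally, $\SSpec B$ and $\Spec(B/\nf_B)$ have the same topological space. So, as $U$ runs over an affine covering of $P_1$, the $F_U$ define open subfunctors which cover the Zariski sheaf $\SPicf_{\Xcal/\Sc}$. This sheaf is then representable by a superscheme locally of finite type over $\Sc$.
\end{proof}

\subsection{Restriction to the bosonic reduction}

\begin{prop}\label{prop:affine}
Assume that $f$ is tame, satisfies {\rm(BC)} and has geometrically reduced bosonic fibres. Then $\Picf_{Y/S_0}\to\Picf_{X_0/S_0}$ is representable by affine morphisms of finite type.
\end{prop}
\begin{proof}
Let $R$ be an ordinary finitely generated $A/\nf$-algebra and take a point of $\Picf_{X_0/S_0}(R)$. We have to show that the fibre $\Phi$ of $\Picf_{Y/S_0}$ over it is an affine $R$-scheme of finite type. By \'etale descent for affine schemes, we may assume that the point is given by a line bundle $\Lcl_0$ on $X_{0,R}$.

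By Lemma \ref{lem:flat}, $X_0$ is flat over $S_0$. So the ideal $\Ic$ of $X_{0,R}$ in $Y_R$ is flat over $R$, and for every ordinary $R$-algebra $R'$ the ideal of $X_{0,R'}$ in $Y_{R'}$ is $\Ic\otimes_RR'$. By Proposition \ref{prop:tame} and Lemma \ref{lem:tame}(3), $\Xcal_{R'}$ is tame. Lemma \ref{lem:exp} then gives isomorphisms of sheaves
$$
\exp\colon\Ic\otimes_RR'\xrightarrow{\ \sim\ }1+\Ic\otimes_RR'\,,
$$
functorial in $R'$.

Since $X_{0,R}$ is proper and flat with geometrically reduced fibres, $D=H^0(X_{0,R},\Oc)$ is a finite \'etale $R$-algebra whose formation commutes with base change \cite[7.8.6--7.8.10]{EGAIII}. By \'etaleness, $X_{0,R}\to\Spec D$ extends to the nilpotent thickening $Y_R$. This has two consequences.
\begin{enumerate}
\item[(a)] Every global unit on $X_{0,R'}$ extends to $Y_{R'}$.
\item[(b)] For $R$-modules $M$ there is a functorial decomposition
$$
H^0(Y_R,\Oc\otimes_RM)=H^0(Y_R,\Ic\otimes_RM)\oplus(D\otimes_RM)\,.
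$$
The left-hand side is right exact in $M$ by (BC), and hence so is $H^0(Y_R,\Ic\otimes_RM)$.
\end{enumerate}

Let $\Psi(R')$ be the set of isomorphism classes of pairs $(\Lcl,\alpha)$, where $\Lcl$ is a line bundle on $Y_{R'}$ and $\alpha$ is an isomorphism of its restriction to $X_{0,R'}$ with $\Lcl_{0,R'}$. Choose a finite affine covering of $Y_R$ on which $\Lcl_0$ is trivial, and let $\check C^\bullet$ be the alternating \v Cech complex of $\Ic$. Lift the transition functions of $\Lcl_0$ to a cochain $g$ of units on $Y_R$. Its coboundary is $\exp(c)$ for a cocycle $c\in\check C^2$. On an affine open subset a trivialization of $\Lcl_0$ lifts to $\Lcl$. So every pair $(\Lcl,\alpha)$ has transition functions $g\exp(-v)$, and
$$
\Psi(R')=\{v\in\check C^1\otimes R'\mid dv=c\}\big/\,d(\check C^0\otimes R')\,.
$$

Choose a bounded complex $L^\bullet$ of finitely generated projective $R$-modules in degrees $\geq0$, and a morphism $L^\bullet\to\check C^\bullet$ which is a quasi-isomorphism after tensoring with any module \cite[\S5]{Mum}. After modifying $g$, we may assume that $c$ is the image of a cocycle $c'\in L^2$. Put $W=L^1/dL^0$. The natural map
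$$
\{v\in W\otimes R'\mid dv=c'\}\to\Psi(R')
$$
is bijective. Indeed, both sets are nonempty exactly when the class of $c$ vanishes in $H^2(Y_R,\Ic\otimes R')$, and then both are torsors under $H^1(Y_R,\Ic\otimes R')$. By (b) and Lemma \ref{lem:complex}, $W$ is projective. Thus $\Psi$ is represented by a closed subscheme of a vector bundle over $\Spec R$; in particular it is an \'etale sheaf.

Forgetting $\alpha$ gives a morphism of sheaves $\Psi\to\Phi$, which is locally surjective by the definition of the Picard functors. If two pairs have the same image, their line bundles are isomorphic \'etale locally on $\Spec R'$. By (a) the isomorphisms can be corrected so as to respect $\alpha$. Hence the two pairs are equal in $\Psi(R')$, and $\Psi\simeq\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Condition (BC) is necessary by Theorem \ref{thm:general}. If it holds, Proposition \ref{prop:affine} shows that $\Picf_{Y/S_0}$ is a scheme, affine and of finite type over $P$, and Theorem \ref{thm:general} applies. The last assertion follows because separatedness is not affected by nilpotent thickenings (cf.~\cite[Prop.~A.13]{BHP}).
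\end{proof}

\section{A superprojective example of non-representability}\label{s:example}

In this Section we show that the exponent $2p$ in Corollary \ref{cor:projective} cannot be increased.

\begin{thm}\label{thm:example}
For every prime $p$ there are a discrete valuation ring $R$ of characteristic $p$ and a flat superprojective morphism $f\colon\Xcal\to\Spec R$ such that:
\begin{enumerate}
\item $\Xcal_\bos$ is a smooth projective curve over $R$, and $\Jc^{2p+1}=0$;
\item the fibres of $f$ are geometrically integral superschemes;
\item $f_\ast\Oc_\Xcal=\Oc_{\Spec R}$, and this remains true after any base change;
\item $\SPicf_{\Xcal/R}$ is not representable by a superscheme.
\end{enumerate}
\end{thm}

Integrality is understood as in \cite[Def.~3.13]{BHP}: the bosonic reduction is integral, and sections outside $\Jc$ are not zero divisors. We shall construct two distinct line bundles that are generically trivial and are conjugate under an unramified extension of $R$.

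\subsection{A superalgebra with a group action}
Put $m=2p-1$, and fix a power $Q>2p+1$ of $p$. Let $k\supset\Fs_Q$ be a finite field, to be specified later, and let $R=k[\pi]_{(\pi)}$. Let $\Es$ be the exterior algebra over $R$ on odd variables
$$
\theta_i,\ \eta_i,\ \xi_i\quad(1\le i\le m)\,,\qquad\zeta\,,
$$
modulo all monomials of degree greater than $2p$. Define
$$
a_i=\theta_i\xi_i\,,\quad b_i=\eta_i\xi_i\,,\quad c=\zeta\xi_1\,,\quad q=\sum a_i\,,\quad w=\sum b_i\,,\quad z=\pi+q\,,
$$
and set $\Lambda=\Es/w\Es$. A subscript $k$ will denote reduction modulo $\pi$. We have $\Lambda=R\otimes_k\Lambda_k$, so $\Lambda=R\oplus J$ is a finite free $R$-module.

For $g\in\Fs_Q$, let $u_g$ be the $R$-algebra endomorphism of $\Es$ that fixes $\eta_i$, $\xi_i$, $\zeta$ and satisfies
$$
u_g(\theta_1)=\theta_1+g(\eta_1+z\zeta)\,,\qquad u_g(\theta_i)=\theta_i+g\eta_i\quad(i>1)\,.
$$
It fixes $w$, and $u_g(q)=q+gw+gzc$. So it acts on $\Lambda$, where
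\begin{equation}\label{eq:semi}
u_g(q)=q+gzc\,,\qquad u_g(z)=(1+gc)\,z\,.
\end{equation}
As $c\zeta=0$, the element $z\zeta\in\Lambda$ is fixed, and therefore $u_gu_h=u_{g+h}$ on $\Lambda$.

Let $\tau=(s_1,\dots,s_m,t)\in H=(\Fs_Q^\ast)^{m+1}$ act by
$$
\theta_i\mapsto s_i\theta_i\,,\qquad\xi_i\mapsto s_i^{-1}\xi_i\,,\qquad\eta_i\mapsto ts_i\eta_i\,,\qquad\zeta\mapsto ts_1\zeta\,.
$$
Then $\tau$ fixes $q$ and $z$, it multiplies $w$ by $t$, and $\tau u_g\tau^{-1}=u_{tg}$. We obtain an action on $\Lambda$ of the finite group $G=\Fs_Q\rtimes H$, which does not depend on $k$.

\begin{lemma}\label{lem:wild}
The element $e_p(b_1,\dots,b_m)$ does not belong to $w\Es_k$.
\end{lemma}
\begin{proof}
For a set of indices $I$ write $b_I=\prod_{i\in I}b_i$. Let $\ell$ be the linear form on $\Es_k$ that equals $1$ on the $b_I$ with $|I|=p$ and vanishes on the monomials not proportional to these. For a monomial $\mu$, the product $w\mu$ involves such a $b_I$ only if $\mu=\pm b_{I'}$ with $|I'|=p-1$. In that case $\ell(wb_{I'})=m-(p-1)=p=0$. So $\ell$ vanishes on $w\Es_k$, while $\ell(e_p(b_1,\dots,b_m))=\binom{2p-1}{p}=1$ in $k$.
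\end{proof}

In particular $\Lambda_k$ is not tame. This is what makes the next computation work.

\begin{prop}\label{prop:invariants}
One has $(J_k)^G=0$.
\end{prop}
\begin{proof}
The exponents of $s_1,\dots,s_m,t$ define a $\Z^{m+1}$-grading of $\Es_k$, for which $w$ has weight $(0,\dots,0,1)$. All weights have entries between $-1$ and $2p$. Since $Q-1>2p$, the $H$-invariants of $\Lambda_k$ are its elements of weight zero. A monomial of weight zero contains no $\eta_i$ and no $\zeta$, and contains $\theta_i$ exactly when it contains $\xi_i$. So an element of $(J_k)^G$ is the class of some
$$
\varphi=\sum_{1\le|I|\le p}\varphi_I\,a_I\,,\qquad a_I=\prod_{i\in I}a_i\,,\quad\varphi_I\in k\,.
$$

In $\Es_k$ one has $u_g(a_1)=a_1+g(b_1+qc)$ and $u_g(a_i)=a_i+gb_i$ for $i>1$. Thus $u_g(\varphi)$ is a polynomial in $g$ of degree at most $p<Q$. By invariance, the coefficients of the positive powers of $g$ lie in $w\Es_k$. The coefficient of $g$ has the same weight as $w$, so it equals $w\sum h_{I'}a_{I'}$ for some $h_{I'}\in k$. Explicitly,
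\begin{equation}\label{eq:linear}
\sum_I\varphi_I\sum_{j\in I}b_j\,a_{I\setminus\{j\}}+qc\sum_{I\ni1}\varphi_I\,a_{I\setminus\{1\}}=\sum_{I'}h_{I'}\sum_{j\notin I'}b_j\,a_{I'}\,.
\end{equation}
For $|I'|\le p-1$, the monomials $b_ja_{I'}$ with $j\notin I'$ and $ca_{I'}$ with $1\notin I'$ are linearly independent.

Comparing the monomials of the first kind gives $\varphi_I=h_{I\setminus\{j\}}$ for every $j\in I$. So $\varphi_I$ is unchanged when one element of $I$ is replaced by another index, and it depends only on $|I|$. We may write $\varphi=\sum_{n=1}^p\varphi_n\,e_n(a_1,\dots,a_m)$. As $ca_1=0$, the terms of Equation \eqref{eq:linear} that involve $c$ give
$$
\sum_{n=1}^{p-1}n\,\varphi_n\,c\,e_n(a_2,\dots,a_m)=0\,.
$$
Hence $\varphi_n=0$ for $n<p$.

The coefficient of $g^p$ in $u_g(\varphi)$ is now $\varphi_p\,e_p(b_1+qc,b_2,\dots,b_m)$. This equals $\varphi_p\,e_p(b_1,\dots,b_m)$, because the terms containing $qc$ have degree $2p+2$. Lemma \ref{lem:wild} gives $\varphi_p=0$.
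\end{proof}

\subsection{Construction of the family}
By a theorem of Serre \cite[Prop.~15]{Serre}, every finite group acts freely on some smooth connected projective curve over $\overline\Fs_p$. We take $k$ large enough for such a curve $\widetilde C$ and the action of $G$ on it to be defined over $k$, and set $C=\widetilde C/G$.

Let $k'$ be the quadratic extension of $k$, and consider the $R$-subalgebra
$$
\Lambda^\sharp=R\oplus(J\otimes_kk')\subset\Lambda\otimes_kk'\,,
$$
with $G$ acting trivially on $k'$. Its odd elements generate the ideal $J^\sharp=J\otimes_kk'$. The $G$-equivariant superalgebra $\Oc_{\widetilde C}\otimes_k\Lambda^\sharp$ descends along the \'etale $G$-covering $\widetilde C_R\to C_R$ to a finite locally free superalgebra $\Ac$ on $C_R$. We define $\Xcal=\SSpec\Ac$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Flatness and (1) are clear. Take a very ample line bundle $\Oc(1)$ on $C_R$ such that $\Ac(1)$ is globally generated. The sections of $\Oc(1)$, together with homogeneous generators of $\Ac(1)$, give a closed immersion of $\Xcal$ into a projective superspace over $R$.

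(2) The structure sheaf of a geometric fibre is locally free over its bosonic reduction, which is an integral curve. A section outside $\Jc$ is invertible at the generic point, so it is not a zero divisor.

(3) The map $J^\sharp\to\bigoplus_{\gamma\in G}J^\sharp$, $x\mapsto(\gamma x-x)_\gamma$, is a map of finite free $R$-modules which is injective modulo $\pi$ by Proposition \ref{prop:invariants}. So it is split injective. For every graded $R$-module $M$ we get
$$
H^0(\Xcal,\Oc_\Xcal\otimes_RM)=(\Lambda^\sharp\otimes_RM)^G=M\,.
$$

(4) The ring $R'=R\otimes_kk'$ is a discrete valuation ring, \'etale over $R$. Let $\sigma$ be its Galois involution. One has
$$
\Lambda^\sharp\otimes_RR'=R'\oplus(J\otimes_kk'\otimes_kk')\,,
$$
and $\sigma$ exchanges the two primitive idempotents $\epsilon_1,\epsilon_2$ of $k'\otimes_kk'$. Put $z_i=\pi+q\otimes\epsilon_i$. These elements are fixed by $H$, and Equation \eqref{eq:semi} gives $u_g(z_i)=(1+gc\otimes\epsilon_i)\,z_i$. They become invertible after inverting $\pi$, so they are not zero divisors. Therefore the ideals they generate descend to even line bundles $\Lcl_1,\Lcl_2\subset\Oc_{\Xcal_{R'}}$. Both are equal to the structure sheaf on the generic fibre, and $\sigma^\ast\Lcl_1=\Lcl_2$.

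We claim that their classes in $\SPicf_{\Xcal/R}(R')$ are different. Otherwise $\Lcl_1\simeq\Lcl_2$ over a discrete valuation ring $R''$ obtained by localizing an \'etale covering of $R'$. By (3), on the generic fibre the isomorphism is the multiplication by a scalar $\lambda\in R''[1/\pi]^\ast$. Pulling back to $\widetilde C$ and taking global sections, we get $\lambda z_1\Lambda''=z_2\Lambda''$, where $\Lambda''=\Lambda^\sharp\otimes_RR''$. Reduction modulo $J^\sharp$ shows that $\lambda$ is a unit of $R''$, so that $z_2\in z_1\Lambda''$. But modulo the ideal generated by $\pi$ and $J\otimes\epsilon_1$ the element $z_1$ vanishes, while $z_2$ becomes $q\otimes\epsilon_2\ne0$. This proves the claim.

Suppose now that a superscheme $\Psc$ represents $\SPicf_{\Xcal/R}$, and let $\phi\colon\Spec R'\to\Psc$ classify $\Lcl_1$. Since $R'$ is local, $\phi$ factors through an affine open subset $\SSpec B$, and so does $\phi\circ\sigma$, which classifies $\Lcl_2$. The two homomorphisms $B\to R'$ agree after composition with the injection $R'\to R'[1/\pi]$, because both line bundles are generically trivial. So $\phi=\phi\circ\sigma$, which contradicts the claim.
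\end{proof}

\begin{remark}\label{rem:abel}
Theorem \ref{thm:example} contradicts \cite[Thm.~5.4]{BHP} as stated. The proof of that theorem relies on \cite[Prop.~5.29]{BHP}, which identifies a complete linear series with a projective superbundle. There one uses that a nonzero section of a line bundle on an integral superscheme is not a zero divisor. This holds only when the section is nonzero on the bosonic reduction; for instance, $\theta_1\theta_2$ is a nonzero nilpotent section of $\Oc(2)$ on $\mathbb P^{1,2}$. Such sections do not define divisors, so the relation of linear equivalence need not be proper. For tame morphisms the conclusion of \cite[Thm.~5.4]{BHP} is nevertheless correct, by Theorem \ref{thm:tame}.
\end{remark}

\begin{remark}
Corollary \ref{cor:projective} and Theorem \ref{thm:example} give the exact bound in terms of the order of nilpotency of $\Jc$. We have not determined the exact bound in terms of the odd dimension. The least odd dimension of a counterexample lies between $2p$ and $12p-4$, the value in our construction.
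\end{remark}

\appendix
\section{Auxiliary results}

\subsection{Coherent functors}\label{ss:coherent}
Let $B$ be a noetherian superring, and write $h_N=\Hom_B(N,-)$. An additive functor from $B$-modules to abelian groups is \emph{coherent} if it is the cokernel of a morphism $h_{N'}\to h_N$ with $N$, $N'$ finitely generated. Coherent functors are closed under kernels, cokernels and extensions \cite{Aus}. This is a formal consequence of two facts: the $h_N$ are projective objects by Yoneda's lemma, and the kernel of a morphism $h_{N'}\to h_N$ is again of this form.

\begin{lemma}\label{lem:coherent}
A left exact coherent functor $E$ is isomorphic to $h_{N''}$ for a finitely generated module $N''$.
\end{lemma}
\begin{proof}
Let the presentation of $E$ be induced by $\alpha\colon N\to N'$, and let $i\colon N''\to N$ be the kernel of $\alpha$. Restriction along $i$ induces a morphism $v\colon E\to h_{N''}$. The class $e\in E(N)$ of the identity maps to zero in $E(N')$, so by left exactness it comes from some $e''\in E(N'')$. This defines $u\colon h_{N''}\to E$. We have $uv(e)=u(i)=e$, so that $uv=\Id$. Moreover $i\circ v(e'')=v(e)=i$, so that $v(e'')=\Id_{N''}$ and $vu=\Id$.
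\end{proof}

\subsection{Flatness of the bosonic reduction}
The following is a special case of \cite[15.2.3]{EGAIV}.

\begin{lemma}\label{lem:flat}
Let $Y\to S$ be a flat morphism of finite type of ordinary schemes, with $S$ reduced and locally noetherian. Let $X\subset Y$ be defined by a nilpotent ideal. If the fibres of $X\to S$ are geometrically reduced, then $X$ is flat over $S$.
\end{lemma}
\begin{proof}
By the valuative criterion for flatness \cite[11.8.1]{EGAIV}, we may assume that $S$ is the spectrum of a discrete valuation ring with uniformizer $\pi$. Let $\mathcal N\subset\Oc_X$ be the ideal of sections killed by a power of $\pi$. The generic fibre is dense in $Y$, hence in $X$, so $\mathcal N$ is nilpotent. The special fibre of $X$ is reduced, so $\mathcal N\subset\pi\Oc_X$. Thus $\mathcal N=\pi\mathcal N$, and $\mathcal N=0$.
\end{proof}

\end{document}
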